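# Neutrino Masses without Dark Radiation in the Mirror Twin Higgs with Spontaneous $\mathbb Z_2$ Breaking

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the mirror twin Higgs with type-II seesaw triplets can generate the neutrino masses and leave no dark radiation. In an open region of couplings, we prove that the global minimum of the $\mathbb Z_2$-symmetric tree-level potential has a doubly charged twin condensate. The twin photon is then heavy, while the visible photon stays massless. With four $\mathbb Z_2$-symmetric operators at the twin Higgs cutoff, and no additional fields below it, the twin leptons and the twin Majoron are also heavy and the twin entropy returns to the Standard Model. For an explicit benchmark, the twin sector holds less than $2\times10^{-4}$ of the energy density at $T=5$ MeV, whatever its initial abundance, and $N_{\rm eff}$ takes its standard value. By contrast, the neutral vacuum used previously gives $\Delta N_{\rm eff}\gtrsim0.2$, which is now excluded.

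## 1 Introduction

The Standard Model (SM) explains neither the stability of the electroweak scale nor the masses of the neutrinos. The mirror twin Higgs (MTH) [1] addresses the first problem up to a cutoff of 5–10 TeV. It adds a copy of the SM, related to it by a $\mathbb Z_2$ exchange symmetry, so that the top partners carry no SM color. Higgs coupling measurements require this symmetry to be broken, with the twin doublet vacuum expectation value (VEV) $f$ at least three times the visible one, $v$.

The main difficulty of the MTH is cosmological. Twin photons and neutrinos contribute $\Delta N_{\rm eff}\simeq5.7$ [2,3]. A recent combination of primordial abundances, cosmic microwave background (CMB) and baryon acoustic oscillation data gives $\Delta N_{\rm eff}<0.107$ at 95% C.L. [4].

Several remedies are known. The twin sector can be diluted by late decays of additional particles [2,3,5]. Explicit $\mathbb Z_2$ breaking in the twin spectrum can lower $\Delta N_{\rm eff}$ to $0.08$ [6] or $0.10$ [7]. It gives zero if the twin photon and light twin leptons are removed by hand and the twin pions decay to the SM, as in the hadrosymmetric model of Freytsis, Knapen, Robinson and Tsai [8]. Batell and Verhaaren [9] and Liu and Weiner [10] showed that a hypercharged singlet scalar can break $\mathbb Z_2$ spontaneously and make the twin photon heavy. Liu and Weiner also returned the twin entropy to the SM. For this they added three singlet fermions and a second doublet in each sector, with a twin lepton near 100 MeV that mixes with $\nu_\tau$ at the level of $0.02$. They left the fit to neutrino oscillation data open.

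Bittar, Costa and Burdman [11] proposed a more economical model, with one $SU(2)$ triplet in each sector. The neutral twin triplet VEV breaks $\mathbb Z_2$ and makes the twin neutrinos heavy, while the visible triplet implements the type-II seesaw. The twin photon remains massless. They quote $\Delta N_{\rm eff}\simeq0.18$, assuming that the sectors decouple between the two QCD transitions. We find below that the same assumptions give $0.43$, and that no decoupling temperature brings this vacuum within the current bound.

In this paper we show that the same fields allow a cosmology with no dark radiation. The key observation is that the doubly charged component of the twin triplet can condense together with the neutral one. With suitable operators at the cutoff, the twin sector then reduces at low energies to the hadrosymmetric spectrum, which here follows from a $\mathbb Z_2$-symmetric Lagrangian. To our knowledge this is the first MTH model that combines spontaneous $\mathbb Z_2$ breaking, a fit to the neutrino data and the absence of dark radiation.

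Section 2 presents the model, proves that the new vacuum is the global minimum, and gives the boson spectrum. Section 3 treats the lepton masses, the thermal history and the remaining constraints. We conclude in Section 4.

## 2 Spontaneous $\mathbb Z_2$ and twin charge breaking with the type-II seesaw MTH

We label the visible and twin sectors by $i=A,B$. Each contains a doublet $H_i$ and a triplet of hypercharge one,

$$
\Delta_i=\begin{pmatrix}\Delta_i^+/\sqrt2&\Delta_i^{++}\\ \Delta_i^0&-\Delta_i^+/\sqrt2\end{pmatrix}.
\tag{2.1}
$$

Define $x_i=H_i^\dagger H_i$, $z_i={\rm Tr}\,\Delta_i^\dagger\Delta_i$, $x=x_A+x_B$ and $z=z_A+z_B$. With the coupling names of [11], the general renormalizable $\mathbb Z_2$-symmetric potential is

$$
\begin{aligned}
\mathcal V={}&m^2x+\lambda x^2+\lambda'x_Ax_B+M^2z+\lambda_1z^2+\lambda_2z_Az_B+\lambda_4'(x_Az_B+x_Bz_A)\\
&+\sum_i\Big[\lambda_3{\rm Tr}(\Delta_i^\dagger\Delta_i)^2+\lambda_4x_iz_i+\lambda_5H_i^\dagger\Delta_i\Delta_i^\dagger H_i+\big(b\,H_i^T\epsilon\Delta_i^\dagger H_i+{\rm h.c.}\big)\Big].
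\end{aligned}
\tag{2.2}
$$

The leptons have the usual Yukawa couplings $y$ and the triplet coupling $\kappa\,\ell_i^T\epsilon\Delta_i\ell_i$, where $\kappa$ is a symmetric flavor matrix.

The MTH is an effective theory with a cutoff $\Lambda$. We include four $\mathbb Z_2$-symmetric operators at that scale:

$$
\begin{aligned}
-\mathcal L_\Lambda={}&\Big\{\sum_i\Big[\frac{c}{2\Lambda}e^c_ie^c_i\,{\rm Tr}(\Delta_i^\dagger\Delta_i^\dagger)-\frac{\zeta}{\Lambda^2}(H_i^T\epsilon\Delta_i^\dagger H_i)^2\Big]+\frac{\eta}{\Lambda}(\ell_AH_A)(\ell_BH_B)+{\rm h.c.}\Big\}\\
&+\frac1{\Lambda^2}\Big[(\bar u_R\gamma^\mu u_R-\bar d_R\gamma^\mu d_R)_B\,(\bar e_R\gamma_\mu e_R)_A+(A\leftrightarrow B)\Big].
\end{aligned}
\tag{2.3}
$$

Here $c$ and $\eta$ are symmetric flavor matrices, and the currents are summed over generations. Each operator has one task:

- The first gives mass to the right-handed twin leptons. It is the triplet analogue of an operator in [9].
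- The second gives mass to the twin Majoron.
- The third is the usual twin neutrino portal [12]. It lets the lightest twin lepton decay.
- The fourth lets the twin pion decay, following the idea of [8].

We first set $b=0$ and drop (2.3), and restore both afterwards. We look for a minimum with

$$
\langle H_A^0\rangle=\frac v{\sqrt2},\quad \langle H_B^0\rangle=\frac f{\sqrt2},\quad \langle\Delta_A\rangle=0,\quad \langle\Delta_B^0\rangle=\frac F{\sqrt2},\quad \langle\Delta_B^{++}\rangle=\frac w{\sqrt2},
\tag{2.4}
$$

and all other components zero. Reference [11] has $w=0$. Charge-breaking minima are familiar in the one-sector type-II seesaw, where they must be avoided [13]. Here we need one in the twin sector only.

Write $\Delta_i\Delta_i^\dagger=\frac12(z_i+\vec S_i\cdot\vec\tau)$. This matrix is positive semidefinite, so $|\vec S_i|\le z_i$. Let $s_i$ be the component of $\vec S_i$ along $H_i^\dagger\vec\tau H_i$, and $\vec S_i^\perp$ the remainder. (If $H_i=0$, any axis may be used.) In the gauge $H_i=(0,\sqrt{x_i})^T$,

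$$
s_i=|\Delta_i^0|^2-|\Delta_i^{++}|^2,\qquad |\vec S_i^\perp|=\sqrt2\,\big|\Delta_i^+\Delta_i^{0*}-\Delta_i^{++}\Delta_i^{+*}\big|.
\tag{2.5}
$$

We have ${\rm Tr}(\Delta_i^\dagger\Delta_i)^2=\frac12(z_i^2+|\vec S_i|^2)$ and $H_i^\dagger\Delta_i\Delta_i^\dagger H_i=\frac12x_i(z_i+s_i)$. The potential is therefore a quadratic polynomial in the invariants,

$$
\begin{aligned}
\mathcal V={}&m^2x+M^2z+\lambda_Hx^2+\lambda_\Delta z^2+\lambda_4'xz+\lambda_{AB}z_Az_B\\
&+\sum_i\Big[-\frac{\lambda'}2x_i^2+\lambda_Mx_iz_i+\frac{\lambda_5}2x_is_i+\frac{\lambda_3}2\big(s_i^2+|\vec S_i^\perp|^2\big)\Big],
\end{aligned}
\tag{2.6}
$$

where

$$
\lambda_H=\lambda+\frac{\lambda'}2,\quad \lambda_\Delta=\lambda_1+\frac{\lambda_3}2,\quad \lambda_{AB}=\lambda_2-\lambda_3,\quad \lambda_M=\lambda_4-\lambda_4'+\frac{\lambda_5}2 .
$$

We also define $a=-\lambda'-\lambda_5^2/(4\lambda_3)$ and $\beta=\lambda_M^2/(2a)$.

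A bar denotes the value at (2.4). Thus $\bar x=(v^2+f^2)/2$, $\bar z=(F^2+w^2)/2$ and $\bar s_B=(F^2-w^2)/2$. Stationarity in $s_B$, $x_A$, $x_B$ and $z_B$ gives

$$
\begin{gathered}
w^2-F^2=\frac{\lambda_5}{2\lambda_3}f^2,\qquad -\lambda_M(F^2+w^2)=af^2+\lambda'v^2,\\
m^2=-2\lambda_H\bar x-\lambda_4'\bar z+\frac{\lambda'}2v^2,\qquad M^2=-2\lambda_\Delta\bar z-\lambda_4'\bar x-\frac{\lambda_M}2f^2 .
\end{gathered}
\tag{2.7}
$$

Suppose that (2.7) holds with $v,f,F,w>0$ and $\lambda_5\ne0$, and that

$$
\begin{gathered}
\lambda_3>0,\qquad a>0,\qquad \lambda_H>0,\qquad 4\lambda_H(\lambda_\Delta-2\beta)>\lambda_4'^2,\\
\lambda_{AB}>3\beta,\qquad -2\lambda_M(f^2-v^2)>|\lambda_5|v^2 .
\end{gathered}
\tag{2.8}
$$

*Then (2.4) is the global minimum of $\mathcal V$. It is unique up to gauge transformations, the exchange $A\leftrightarrow B$, and the twin lepton number phase.*

To prove this, let $\delta$ denote the deviation of an invariant from its barred value. The Taylor expansion of (2.6) ends at second order. By (2.7), its only linear terms are

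$$
\Big[\lambda_{AB}\bar z-\frac{\lambda_M}2(f^2-v^2)\Big]z_A+\frac{\lambda_5v^2}4s_A .
\tag{2.9}
$$

In the quadratic terms we complete the square in $\delta s_i$ and then in $\delta x_i$. This leaves $-\beta\,\delta z_i^2$ in each sector. Using

$$
\delta z_A^2+\delta z_B^2=2\delta z^2+3z_A^2-(\delta z+z_A)^2 ,
$$

we obtain the exact identity

$$
\begin{aligned}
\mathcal V-\bar{\mathcal V}={}&\big[\lambda_H\delta x^2+\lambda_4'\delta x\,\delta z+(\lambda_\Delta-2\beta)\delta z^2\big]+\beta(\delta z+z_A)^2\\
&+z_A(\lambda_{AB}z_B-3\beta z_A)+\Big[-\frac{\lambda_M}2(f^2-v^2)z_A+\frac{\lambda_5v^2}4s_A\Big]\\
&+\sum_i\Big[\frac{\lambda_3}2\Big(\delta s_i+\frac{\lambda_5}{2\lambda_3}\delta x_i\Big)^2+\frac a2\Big(\delta x_i+\frac{\lambda_M}a\delta z_i\Big)^2+\frac{\lambda_3}2|\vec S_i^\perp|^2\Big].
\end{aligned}
\tag{2.10}
$$

By the $\mathbb Z_2$ symmetry we may assume $z_B\ge z_A$. Since $|s_A|\le z_A$, the conditions (2.8) make every term non-negative, so (2.4) is a global minimum.

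Now suppose that (2.10) vanishes. The first bracket forces $\delta x=\delta z=0$. The bracket in the second line forces $z_A=0$, and hence $\delta z_B=0$. The last line then gives $\delta x_i=\delta s_i=0$ and $\vec S_i^\perp=0$. Because $\bar s_B\neq0$, Eq. (2.5) implies $\Delta_B^+=0$. The phase of $\Delta_B^{++}$ is removed by a twin electromagnetic rotation, and that of $\Delta_B^0$ is the lepton number phase. This completes the proof.

The vacuum preserves visible electromagnetism. It breaks twin electromagnetism to the parity $P=(-1)^{Q_B}$, which is a gauge symmetry and therefore exact.

We now turn to the spectrum. The covariant derivatives give two $P$-odd twin gauge bosons, with

$$
m_{W_{1,2}}^2=\frac{g^2}4\big[f^2+2(w\mp F)^2\big].
\tag{2.11}
$$

The $P$-even ones have the mass term

$$
\frac18(f^2+4F^2)(gW^3-g'B)^2+\frac{w^2}2(gW^3+g'B)^2 .
\tag{2.12}
$$

The corresponding mass matrix has trace $(g^2+g'^2)(f^2+4F^2+4w^2)/4$ and determinant $g^2g'^2w^2(f^2+4F^2)$. For $w\sim f$ the twin photon is thus as heavy as the other twin electroweak bosons.

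The visible triplet masses follow from (2.9):

$$
m_{\Delta^+}^2=\lambda_{AB}\bar z-\frac{\lambda_M}2(f^2-v^2),\qquad m^2_{\Delta^0,\Delta^{++}}=m_{\Delta^+}^2\pm\frac{\lambda_5}4v^2 .
\tag{2.13}
$$

The two physical $P$-odd twin scalars have $m^2=\lambda_3(w\mp F)^2/2+\lambda_5^2f^2/(4\lambda_3)$. The four radial modes have a positive definite mass matrix by (2.10).

The lightest radial mode is the Higgs boson. We find its mass by minimizing over $x_B$, $z_B$ and $s_B$ at fixed $x_A$. For $\lambda_4'=0$, define $a'=a-\lambda_M^2/(2\lambda_\Delta)$ and $k=2\lambda_H/(2\lambda_H+a')$. The minimum lies at

$$
\delta x_B=-k\,\delta x_A,\qquad \delta z_B=-\frac{\lambda_M}{2\lambda_\Delta}\delta x_B,\qquad \delta s_B=-\frac{\lambda_5}{2\lambda_3}\delta x_B .
$$

When the other radial modes are heavy, this gives

$$
m_h^2\simeq\frac{(ka'-\lambda')v^2}{\mathcal N},\qquad \mathcal N=1+\Big(\frac{df}{dv}\Big)^2+\Big(\frac{dF}{dv}\Big)^2+\Big(\frac{dw}{dv}\Big)^2 .
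\tag{2.14}
$$

The one remaining flat direction is the Majoron $J$. It is the gauge-invariant phase $\varphi=\arg\Delta_B^0-2\arg H_B^0$, with decay constant $f_J^2=f^2F^2/(f^2+4F^2)$. The $\zeta$ operator generates the potential $-\zeta f^4F^2\cos2\varphi/(4\Lambda^2)$, so

$$
m_J^2=\frac{\zeta f^2(f^2+4F^2)}{\Lambda^2}.
\tag{2.15}
$$

This operator breaks lepton number by four units and cannot by itself generate $b$. The Majoron can therefore be heavy while the visible neutrinos stay light. In [11] both masses were controlled by $b$.

All other physical directions are massive, so small $b$ and $\zeta$ only displace the minimum slightly. The $b$ term induces the visible triplet VEV $V=bv^2/(\sqrt2m_{\Delta^0}^2)$.

Table 1 gives the benchmark used below. It has $\lambda_H=0.5$, $\lambda_\Delta=0.25$, $\lambda_{AB}=1$, $\lambda_M=-0.0529$, $a=0.115$ and $\beta=0.012$, so (2.8) holds comfortably. The effect of $\zeta$ on the VEVs is compensated by changing the couplings by less than 1%.

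| Parameter | Value | Particle | Mass |
|---|---|---|---|
| $f,\ F,\ w$ | $8v,\ 6v,\ 10v$ | $h$ | 125 GeV |
| $m^2,\ M^2$ | $-32.6v^2,\ -32.3v^2$ | $\Delta_A$ | 2.05 TeV |
| $\lambda,\ \lambda'$ | $0.5825,\ -0.165$ | $W_{1,2}$ | 0.79, 1.93 TeV |
| $\lambda_1,\ \lambda_2,\ \lambda_3$ | $0.225,\ 1.05,\ 0.05$ | twin $\gamma,\ Z$ | 1.0, 2.0 TeV |
| $\lambda_4,\ \lambda_4',\ \lambda_5$ | $-0.1029,\ 0,\ 0.1$ | odd twin scalars | 467, 762 GeV |
| $\Lambda$ | 8 TeV | $J$ | 87 GeV |
| $\zeta$ | $0.01$ | visible neutrinos | 4, 9.5, 50.3 meV |
| $b$ | 99 eV | twin neutrinos $N_j$ | 8.3, 19.7, 104 GeV |
| $\kappa_{\rm max}$ | $0.05$ | odd twin leptons | $\ge13.3$ GeV |
| $\eta$ | $3.1\times10^{-5}\kappa$ | twin pions | $\approx0.48$ GeV |

**Table 1.** Benchmark point, with $v=246$ GeV. In the charged lepton mass basis, $c_{e\tau}=c_{\tau e}=c_{\mu\mu}=1$ and the other entries of $c$ vanish. The lepton and pion masses are derived in Section 3.

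## 3 Phenomenology

We first show that the twin leptons are heavy and decay early, which leaves the twin pions as the lightest twin states. We then bound their abundance and check the other constraints. Throughout, we assume that the universe settles in the vacuum (2.4) and has no twin baryon asymmetry.

### 3.1 Neutrino and Twin Lepton Masses

The $P$-even twin leptons $N_j$ have the Majorana mass matrix $M_N=\sqrt2\kappa F$. The portal mixes them with the visible neutrinos through $m_D=\eta vf/(2\Lambda)$. For simplicity we take $\eta\propto\kappa$, so that $m_D=\theta M_N$ with a single small angle $\theta$. Then

$$
m_\nu=\sqrt2\kappa V-m_DM_N^{-1}m_D^T=\sqrt2\kappa\,(V-\theta^2F).
\tag{3.1}
$$

Since $\kappa$ is an arbitrary symmetric matrix, Eq. (3.1) reproduces any set of neutrino masses and mixings. The twin masses are $M_j=m_jF/(V-\theta^2F)$, so the lightest visible neutrino must be massive. The benchmark has normal ordering with the oscillation parameters of [14], $V=1.01$ eV and $\theta^2=2\times10^{-13}$.

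The $P$-odd twin leptons have, in the basis $(e,e^c)$, the $6\times6$ mass matrix

$$
\mathcal M=\begin{pmatrix}-\sqrt2\kappa w&m_{\ell_B}\\ m_{\ell_B}^T&cFw/\Lambda\end{pmatrix},\qquad m_{\ell_B}=\frac fv\,{\rm diag}(m_e,m_\mu,m_\tau).
\tag{3.2}
$$

For $c=0$, applying $\mathcal M$ to the right-handed electron direction shows that one state is no heavier than $m_ef/v$. This is why the $c$ operator is needed.

Let $m_L$ and $m_R$ be the smallest singular values of the two diagonal blocks. For a unit vector $(p,q)\in\mathbb C^3\oplus\mathbb C^3$, the Cauchy–Schwarz and triangle inequalities give

$$
|\mathcal M(p,q)|\ge m_L|p|^2+m_R|q|^2-2m_{\tau_B}|p||q| .
$$

Every $P$-odd lepton therefore has mass

$$
m\ge\frac{m_L+m_R}2-\sqrt{\frac{(m_R-m_L)^2}4+m_{\tau_B}^2}\, .
\tag{3.3}
$$

The benchmark has $m_L=M_1w/F=13.8$ GeV, $m_R=454$ GeV and $m_{\tau_B}=14.2$ GeV, so $m\ge13.3$ GeV.

We chose $w>F$ so that these states lie above $N_1$. They then decay to the $N_j$ and twin hadrons through $W_{1,2}$ exchange, the mostly right-handed ones by way of $m_{\ell_B}$. By (2.11), the twin Fermi constant is $G_B\simeq6\times10^{-3}G_F$. For the lightest state the mass gap is $\delta M\simeq5$ GeV, and the width is of order $G_B^2\,\delta M^5/(5\pi^3)\sim10^{-13}$ GeV. The massive twin bosons decay promptly to twin fermions.

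The $N_j$ decay to the SM as ordinary heavy neutral leptons. The three-neutrino channel alone [15] gives

$$
\Gamma_{N_j}\ge\frac{G_F^2\theta^2M_1^5}{96\pi^3}=5.5\times10^2\ {\rm s}^{-1}.
\tag{3.4}
$$

The small neutrino masses are radiatively stable. Only $b$, $\eta$ and $c$ break the lepton symmetry $\mathbb Z_4^A\times\mathbb Z_4^B$, under which $\ell\to i\ell$, $e^c\to-ie^c$ and $\Delta\to-\Delta$ in each sector. The first two are small. The third carries right-handed flavor indices, so it feeds into $b$ and $m_\nu$ only through $y\,c^*y^T$. For our texture the largest entry of this matrix is $y_\mu^2$, and loop counting gives

$$
\delta b\sim\frac{\kappa y_\mu^2\Lambda}{(16\pi^2)^2}\lesssim6\ {\rm eV},\qquad 
\delta m_\nu\sim\Big(\kappa^2+\frac{\zeta}{16\pi^2}\Big)\frac{y_\mu^2v^2}{(16\pi^2)^2\Lambda}\lesssim0.3\ {\rm meV}.
\tag{3.5}
$$

Both are small corrections to Table 1. We assume that the physics at the cutoff respects this spurion counting.

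The visible triplet mediates lepton flavor violation, with [16]

$$
{\rm BR}(\mu\to e\gamma)=\frac{27\alpha\,|(\kappa^\dagger\kappa)_{e\mu}|^2}{64\pi G_F^2m_\Delta^4},\qquad 
{\rm BR}(\mu\to3e)=\frac{|\kappa_{ee}\kappa_{e\mu}|^2}{4G_F^2m_\Delta^4}.
\tag{3.6}
$$

For any CP phases, the benchmark spectrum gives

$$
|(\kappa^\dagger\kappa)_{e\mu}|\lesssim0.12\,\kappa_{\rm max}^2,\qquad |\kappa_{ee}\kappa_{e\mu}|\le\tfrac12(\kappa^\dagger\kappa)_{ee}=0.019\,\kappa_{\rm max}^2 .
$$

The branching ratios are then at most $4\times10^{-14}$ and $2.3\times10^{-13}$. The experimental limits are $1.5\times10^{-13}$ and $10^{-12}$ [17].

### 3.2 Twin Pion Decays and $N_{\rm eff}$

Consider first the neutral vacuum, $w=0$. Let $g_A$ and $g_B$ count the entropy degrees of freedom when the sectors decouple. If only the twin photon survives, it inherits all the twin entropy. Separate entropy conservation gives $2T_{\gamma_B}^3/(10.75\,T_\nu^3)=g_B/g_A$, and hence

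$$
\Delta N_{\rm eff}=\frac87\Big(\frac{10.75\,g_B}{2g_A}\Big)^{4/3}.
\tag{3.7}
$$

For the values $g_B=5.5$ and $g_A=61.75$ adopted in [11], this is $0.43$. The quoted $0.18$ corresponds to omitting a factor $(43/22)^{4/3}=2.44$.

Even $g_A=106.75$ gives $0.21$, because the twin electrons are relativistic at decoupling. Decoupling after they annihilate is worse, since $g_A\simeq10.75$ and $g_B\ge2$ then give $\Delta N_{\rm eff}\gtrsim1$. Without later entropy production, the neutral vacuum is excluded by [4].

In the vacuum (2.4) no twin particle is light enough to be radiation during nucleosynthesis (BBN). We must instead show that the twin pions disappear in time.

The three heavy twin quarks exceed their visible partners in mass by $f/v$. One-loop matching then raises the twin confinement scale by $(f/v)^{2/9}$. Leading-order chiral scaling gives the twin pion decay constant and mass,

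$$
f_\pi\simeq92\ {\rm MeV}\,(f/v)^{2/9},\qquad m_\pi\simeq135\ {\rm MeV}\,(f/v)^{11/18}.
\tag{3.8}
$$

For the benchmark these are 146 MeV and 481 MeV. We expect corrections of order 20%, whose effect on the pion lifetime can be absorbed in $\Lambda$. Heavier twin mesons annihilate or decay to pions.

In the last operator of (2.3), the twin quark current reduces to $-f_\pi\partial^\mu\pi^0$. Integrating by parts gives the coupling $(f_\pi m_\mu/\Lambda^2)\,\pi^0\bar\mu i\gamma_5\mu$ to visible muons. The width is

$$
\Gamma_0=\frac{f_\pi^2m_\mu^2m_\pi}{8\pi\Lambda^4}\sqrt{1-\frac{4m_\mu^2}{m_\pi^2}}=1.5\times10^3\ {\rm s}^{-1}.
\tag{3.9}
$$

The twin $\pi^\pm$ are odd under $P$ and stable, but they are depleted by $\pi^+\pi^-\to\pi^0\pi^0$.

We now bound the twin energy density $\rho_B$ without assuming a decoupling temperature. Let $\mathcal H$ be the Hubble rate and $t$ the time since the start of the hot phase. The total pressure lies between $0$ and $\rho/3$, so

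$$
\frac1{2t}\le\mathcal H\le\frac2{3t}.
\tag{3.10}
$$

Set $\bar\Gamma=\Gamma_0/4=380\ {\rm s}^{-1}$ and $t_1=1/\bar\Gamma$. At that time (3.10) limits the total density to $4M_P^2/(3t_1^2)=5\times10^{-7}\ {\rm GeV}^4$, where $M_P$ is the reduced Planck mass.

A pion gas at temperature $m_\pi/6$ is still in chemical equilibrium [8], and has density $3\times10^{-6}\ {\rm GeV}^4$. The twin gas must therefore be colder than this for $t\ge t_1$, and its mean energy per pion is below $1.3\,m_\pi$.

As long as $\pi^+\pi^-\leftrightarrow\pi^0\pi^0$ is fast, at least a third of the pions are neutral, because $\pi^0$ is the lightest. Decays then remove energy at the rate $\Gamma_0m_\pi n_{\pi^0}\ge\bar\Gamma\rho_\pi$. By (3.4), any surviving $N_j$ also decay faster than $\bar\Gamma$. Inverse decays are suppressed by $e^{-m_\pi/T}$ and are negligible at $T<20$ MeV. Hence

$$
\dot\rho_B\le-(3\mathcal H+\bar\Gamma)\rho_B,\qquad \dot\rho\ge-4\mathcal H\rho .
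\tag{3.11}
$$

The fraction $\Omega_B=\rho_B/\rho$ thus obeys $d\ln\Omega_B/dt\le2/(3t)-\bar\Gamma$. Integrating from $t_1$, where $\Omega_B\le1$, gives

$$
\boxed{\ \Omega_B(t)\le(\bar\Gamma t)^{2/3}\,e^{\,1-\bar\Gamma t}\ }
\tag{3.12}
$$

This bound holds even if the twin pions dominated the universe before they decayed.

When $\Omega_B\ll1$, Eq. (3.10) implies a visible temperature $T\ge(0.74\,{\rm s}/t)^{1/2}$ MeV. Evaluating (3.12) at $t=0.03$ s and $t=0.08$ s, we find

$$
\Omega_B<2\times10^{-4}\quad\text{by }T\simeq5\ {\rm MeV},\qquad \Omega_B\lesssim10^{-11}\quad\text{by }T\simeq3\ {\rm MeV}.
\tag{3.13}
$$

Section 3.4 checks that pion conversion stays fast down to about this level. The twin sector has emptied before the visible neutrinos decouple, and its contribution to the radiation density at BBN and recombination vanishes.

The decays could still disturb the visible neutrinos, as in models with a low reheating temperature. The kinetic calculation of [18] treats a dominant particle with electromagnetic decays of rate $\Gamma$. It defines $T_{\rm RH}\simeq0.7\,(\Gamma/{\rm s}^{-1})^{1/2}$ MeV, finds that standard cosmology is recovered for $T_{\rm RH}\gtrsim10$ MeV, and obtains the limit $T_{\rm RH}>5.96$ MeV.

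Our worst case, $\Gamma=\bar\Gamma$, has $T_{\rm RH}=13.6$ MeV. The neutrinos from muon decay are more energetic than thermal ones and so interact faster. We conclude that $N_{\rm eff}$ has its SM value. The energy released below 5 MeV is equivalent to at most $(43/7)\,\Omega_B\simeq10^{-3}$ neutrino species, which indicates the size of any residual shift.

The mechanism is not special to the benchmark. The condition $T_{\rm RH}\ge10$ MeV requires $\Gamma_0\ge820\ {\rm s}^{-1}$. This means $\Lambda\le6.5$ TeV for $f/v=3$ and $\Lambda\le9.3$ TeV for $f/v=8$, which is the range expected for the twin Higgs cutoff.

### 3.3 Collider and Supernova Bounds

At 2.05 TeV the visible triplet is well above the LHC limit of about 1 TeV [19]. Its VEV and mass splitting are too small to affect electroweak precision data.

The benchmark has $(df,dF,dw)/dv=(-0.113,\,0.067,\,-0.050)$. By (2.14), the Higgs couplings to the SM are rescaled by $\mathcal N^{-1/2}=0.99$. The invisible branching ratio comes mostly from twin $b$ quarks and is at most about 1%. Decays to Majoron pairs are kinematically closed.

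Stars are more sensitive than colliders to the pion portal. Inverse decays $\mu^+\mu^-\to\pi^0$ in a supernova core emit the power $\Gamma_0m_\pi n_{\rm eq}$ per unit volume, where $n_{\rm eq}=m_\pi^2TK_2(m_\pi/T)/(2\pi^2)$. We estimate the total using a uniform core of radius 13 km at $T=30$ MeV, radiating for 3 s.

For the benchmark this gives $6\times10^{49}$ erg. That is below the limit of $10^{50}$ erg on energy deposition inferred from low-energy supernovae [20], even if all of it is deposited. The estimate is exponentially sensitive to the core temperature.

For $\Gamma_0\ge820\ {\rm s}^{-1}$, the same estimate favors $f/v\gtrsim7$, or $f/v\gtrsim5$ with a limit of $10^{51}$ erg. This is why we chose $f/v=8$, at the cost of a tuning $2v^2/f^2\simeq3\%$. A smaller $f/v$ would be possible if further operators raised the light twin quark masses, as in [9].

### 3.4 Stable Relics and Domain Wall Decays

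The stable twin particles are the $\pi^\pm$ and the nucleons. Without an asymmetry, the nucleons annihilate to a negligible density. That the $\pi^\pm$ are also harmless was shown for the hadrosymmetric model in [8], and we estimate their abundance here.

Near threshold the conversion amplitude is $3m_\pi^2/f_\pi^2$, so

$$
\sigma v=\frac{9m_\pi^2}{64\pi f_\pi^4}\,u\simeq23\,u\ {\rm GeV}^{-2}.
\tag{3.14}
$$

Here $u\ge\sqrt{2\delta m_\pi/m_\pi}$ is the velocity of the outgoing pions and $\delta m_\pi$ is the $\pi^\pm$–$\pi^0$ splitting. In QCD the quark mass difference gives $\delta m_\pi/m_\pi\sim10^{-3}$ [21], and this ratio grows with $m_\pi^2/f_\pi^2$. We therefore take $\sigma v\gtrsim1\ {\rm GeV}^{-2}$.

Conversion keeps up with decay until $n_{\pi^+}\sim\Gamma_0/\sigma v$. This corresponds to $\Omega_B\sim5\times10^{-12}$ at $T\simeq3$ MeV, as used in (3.13). Afterwards the $\pi^\pm$ annihilate without being replenished. In terms of the entropy density $s$, their final yield is

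$$
\frac{n_{\pi^+}}s\simeq\frac{\mathcal H}{s\,\sigma v}\bigg|_{3\ {\rm MeV}}\lesssim3\times10^{-17}.
\tag{3.15}
$$

They make up a fraction $\xi\lesssim10^{-7}$ of the dark matter. Their residual annihilation has $\xi^2\sigma v/(2m_\pi)\lesssim10^{-31}\ {\rm cm^3\,s^{-1}\,GeV^{-1}}$, three orders of magnitude below the CMB limit [22].

Two kinds of domain wall can form, and each collapses on a time scale given by its tension divided by the energy bias.

- Walls between $\varphi=0$ and $\varphi=\pi$ have tension of order $m_Jf_J^2\sim10^8\ {\rm GeV}^3$. The $b$ term biases them by $\sqrt2\,bf^2F\sim10^3\ {\rm GeV}^4$, so they disappear at once.
- Walls between the two mirror vacua have tension of order $10^{10}\ {\rm GeV}^3$. As in [9,11], they are either never formed or are removed by a tiny explicit term $\mu_0^2(x_A-x_B)$. For $\mu_0=1$ keV they collapse within about $10^{-9}$ s, and the spectrum is unaffected.

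## 4 Conclusions

The MTH with type-II seesaw triplets has a phase in which twin electromagnetism is broken to a parity. Under the conditions (2.8), the identity (2.10) proves that this phase is the global minimum of the tree-level potential. A single twin multiplet then breaks $\mathbb Z_2$ and gives mass to the twin photon and the left-handed twin leptons, while its visible partner generates the neutrino masses.

With the four operators (2.3), the twin entropy returns to the SM before neutrino decoupling. The neutral vacuum gives $\Delta N_{\rm eff}\gtrsim0.2$ and is excluded, whereas the new vacuum leaves no dark radiation. This conclusion needs no additional field below the cutoff and no assumption about when the sectors decouple.

The vacuum and mass formulas are tree-level results, and (3.12) follows from the stated kinetic conditions. The twin hadron parameters, loop corrections, relic abundance and supernova emission are analytic estimates. We have not constructed an ultraviolet completion of (2.3) or followed the thermal phase transition, and the model does not supply the dark matter.

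A confirmed excess in $N_{\rm eff}$ would point to physics beyond this model. Its positive predictions include a doubly charged scalar at the TeV scale, a massive lightest neutrino, and twin neutrino masses in the same ratios as the visible ones when $\eta\propto\kappa$. The benchmark also has lepton flavor violation within reach of upcoming muon experiments.
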